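\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\mc{\mathcal}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Restriction below $L^4$]{Fourier restriction below $L^4$ for surfaces of co-dimension two in $\R^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo and Oh proved $L^p\to L^q$ restriction estimates with $q>4$ for irreducible 3-dimensional quadratic surfaces in $\R^5$. We lower the exponent $4$ in every case in which it was not known to be sharp. For non-degenerate surfaces we reach $q>7/2$, and for one of the remaining degenerate classes we obtain the optimal range, up to endpoints.
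\end{abstract}

\maketitle

\section{Introduction}

Let $P$ and $Q$ be real quadratic forms on $\R^3$. For $x\in\R^3$ and $t\in\R^2$ put
\[
Ef(x,t)=\int f(\xi)\,e\big(x\cdot\xi+t_1P(\xi)+t_2Q(\xi)\big)\,d\xi,\qquad e(s)=e^{2\pi is},
\]
and let $M(t)$ be the Hessian of $t_1P+t_2Q$. The restriction problem asks for which $(p,q)$ one has
\begin{equation}\label{main}
\|Ef\|_{L^q(\R^5)}\le C\|f\|_{L^p}\qquad\text{for all $f$ supported in }[-1,1]^3.
\end{equation}
The answer is unchanged by linear changes of variables in $\xi$ and in $t$, and we call pairs related in this way equivalent. A pair is irreducible if $P,Q$ are linearly independent and no equivalent pair omits a variable.

Guo and Oh \cite{GO} proved \eqref{main} for every irreducible pair when $q>4$ and $1/p+3/q<1$. They also showed that, up to equivalence, every irreducible pair appears in the following list.
\begin{itemize}
\item[(O)] $(\xi_1^2\pm\xi_2^2,\xi_3^2)$, $(\xi_1\xi_2+\xi_3^2,\xi_1^2)$ and $(\xi_1\xi_2,\xi_1\xi_3)$.
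\item[(CM)] The pairs with $\int_{S^1}|\det M(t)|^{-\gamma}\,d\sigma(t)<\infty$ for all $0<\gamma<2/3$.
\item[(A$_\pm$)] $(\xi_1\xi_2,\xi_1^2\pm\xi_3^2)$.
\item[(B)] $(\xi_1\xi_2,\xi_1\xi_3+\xi_2^2)$.
\end{itemize}
Their range is sharp, up to endpoints, in case (O). Our main result improves it in all other cases.

\begin{thm}\label{thm:main}
Let
\[
q_0=\tfrac72\ \text{ in cases (CM) and (A$_+$)},\qquad q_0=\tfrac{32}9\ \text{ in case (A$_-$)},\qquad q_0=\tfrac{26}7\ \text{ in case (B)}.
\]
Then \eqref{main} holds whenever $q>q_0$ and $1/p+(q_0-1)/q<1$.
\end{thm}

\begin{thm}\label{thm:sharp}
In cases (A$_\pm$), the estimate \eqref{main} fails if $q<7/2$ or $1/p+5/(2q)>1$. Hence Theorem \ref{thm:main} is sharp, up to endpoints, in case (A$_+$).
\end{thm}

\begin{rem}\label{rem:input}
The exponents $7/2$ and $32/9$ use the restriction theorem for the hyperbolic paraboloid in $\R^3$ from a recent preprint of Temur \cite{Te}, which builds on \cite{OAI} and \cite{DW}. Without that theorem, our proof gives $q_0=18/5$ in cases (CM) and (A$_\pm$), and still gives $q_0=26/7$ in case (B).
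\end{rem}

\begin{rem}
We do not settle the other three cases. The known necessary conditions are $q>10/3$ for (CM), due to Christ \cite{Ch}, $q\ge 7/2$ for (A$_-$), and $q\ge 11/3$ for (B).
\end{rem}

The (CM) condition goes back to Christ \cite{Ch} and Mockenhaupt \cite{Mo}, who obtained the sharp estimate with $p=2$. Oberlin \cite{Ob} reached $q>4$ for a particular (CM) surface. The closest earlier result is that of Duncan and Vargas \cite{DV}, who found the sharp range of $p$, up to the endpoint, at $q=4$ in cases (CM), (A$_\pm$) and (B). The general theorem of Gan, Guth and Oh \cite{GGO} for good manifolds of co-dimension two gives $q>4$ in our dimension. Cao, Miao and Pang \cite{CMP} extended the sharp results of \cite{GO} to degenerate surfaces of higher dimension.

\medskip

\noindent{\bf Outline of paper.} Section \ref{sec:alg} attaches a system of coordinates to each difference of two frequencies. Section \ref{sec:ex} proves Theorem \ref{thm:sharp}. Section \ref{sec:red} reduces Theorem \ref{thm:main} to a bilinear estimate by a Whitney decomposition, as in \cite{TVV,Le,Va,DV}. Sections \ref{sec:slice}--\ref{sec:proof} prove that estimate.

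On a time square of side $R$, slicing bounds $\int|Ef|^3$ by about $R^{1/2}$. We balance this against a gain of $R^{-1/2}$ in a bilinear $L^4$ estimate, which leads to the exponent $7/2$. The argument of Wolff \cite{Wo} and Tao \cite{Ta1,Ta2}, carried over to higher co-dimension by Bak, Lee and Lee \cite{BLL}, gives such a gain under a curvature condition on the direction joining two times. Lemma \ref{lem:T} is a version of that argument. For our surfaces the condition always fails in one direction.

There are two new steps. First, we show that the bad direction costs only a sum of local $L^2$ masses along a one-dimensional chain of squares (Lemma \ref{lem:A}). For bounded data, a form of Bourgain's bush argument \cite{Bo} makes these masses small enough to recover the full gain (Lemma \ref{lem:B}). Second, a stopping time in frequency (Section \ref{sec:proof}) ensures that the $L^3$ estimate is applied only to bounded functions, and never to partial sums of wave packets. Controlling such partial sums by $L^2$ averages over small cubes is familiar from \cite{Gu,WW}.

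\medskip

\noindent{\bf Notation.} The letters $C$ and $c$ denote large and small positive constants depending only on $(P,Q)$. From Section \ref{sec:red} on, the constants implicit in $\lesssim$ may also depend on $\epsilon$. For a symmetric convex body $\theta$, we write $\|\cdot\|_\theta$ for the norm with unit ball $\theta$.

\section{Some linear algebra: Construction of frames}\label{sec:alg}

In case (CM), the normal forms of \cite[Theorem 1.1]{DV} allow us to assume that
\[
t_1P+t_2Q=\tau_1(t)\ell_1^2+\tau_2(t)\ell_2^2+\tau_3(t)\ell_3^2,\qquad \tau_1+\tau_2+\tau_3=0,
\]
where $(\ell_1,\ell_2,\ell_3)$ is $(\xi_1,\xi_2,\xi_3)$, $(\xi_1,\xi_2,i\xi_3)$ or $(\xi_1+i\xi_2,\xi_1-i\xi_2,\xi_3)$. Here $Q=\ell_3^2-(\ell_1^2+\ell_2^2)/2$, while $P=\xi_1^2-\xi_2^2$ for the first two forms and $P=\xi_1\xi_2$ for the third. In particular $\tau_3=t_2$.

Let $\mc L$ be the following set of linear forms:
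\[
\text{(CM)}:\ \ell_j,\ \ell_j\pm\ell_k\ (j<k);\qquad
\text{(A$_+$)}:\ \xi_1,\xi_2,\xi_3;\qquad
\text{(A$_-$)}:\ \xi_1,\xi_2,\xi_3,\xi_1\pm\xi_3;\qquad
\text{(B)}:\ \xi_1,\xi_2 .
\]
Up to scalars, $\mc L$ contains $\partial_3Q$ and the two linear factors of $P$. Put
\[
\theta(\eta)=\{\xi\in\R^3:|L(\xi)|\le|L(\eta)|\text{ for all }L\in\mc L\},
\]
adding the condition $|\xi_3|\le1$ in case (B). Fix $\eta_0\in[-2,2]^3$ at which no form of $\mc L$ vanishes, and write $\theta=\theta(\eta_0)$.

\begin{defi}
A frame at $\eta_0$ consists of a splitting $\R^3=\bigoplus V_J$ that is orthogonal for every $M(t)$, symmetric convex bodies $\kappa_J\subset V_J$, numbers $a_J\ge1$, a basis $(b,b')$ of $\R^2$, and a number $\Lambda>0$. With
\[
\kappa=\sum\kappa_J,\qquad\bar\theta=\sum a_J\kappa_J,\qquad v(\eta)=\Lambda\,\nabla P(\eta)\times\nabla Q(\eta),\qquad v_0=v(\eta_0),
\]
we require the following for all $\eta\in\eta_0+c\theta$.
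\begin{itemize}
\item[(F1)] $\kappa\subset C\theta$, $\theta\subset C\bar\theta$, and the forms $M(b)$, $M(b')$ are $O(1)$ on $\kappa$.
\item[(F2)] $\|v_0\|_\kappa\sim\|v_0\|_\theta\sim1$ and $\|v(\eta)-v_0\|_\kappa\lesssim\|\eta-\eta_0\|_\theta$.
\item[(F3)] $M(b)v_0\cdot v_0=0$ and $|M(b')v_0\cdot v_0|\sim1$.
\item[(F4)] $\sup_{\xi\in\kappa}|M(s_1b+s_2b')\eta\cdot\xi|\gtrsim|s_1|+|s_2|$.
\item[(F5)] $|\det M(b+sb')|\sim|\det M(b)|>0$ for $|s|\le c$.
\end{itemize}
\end{defi}

The vector $b$ is the bad direction mentioned in the introduction. To a frame we attach
\[
H=|b_2|+|b'_2|,\qquad D=\frac{(|\bar\theta|/|\theta|)^{1/2}}{|\kappa|^2|\det M(b)|},\qquad Y=|P(\eta_0)|\,|\partial_3Q(\eta_0)|^2,\qquad \Xi=H\Lambda^2D^2|\theta|^2 .
\]
By (F1), $D\gtrsim1$. The constants in our bilinear estimates will be
\[
\Theta_{7/2}=\Xi^{1/4},\qquad\Theta_{18/5}=(\Xi\,|\theta|^2/Y)^{1/5},\qquad\Theta_4=\Lambda|\theta| .
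\]

\begin{prop}\label{prop:frames}
There is a frame at $\eta_0$, with constants independent of $\eta_0$, such that
\[
\Theta_{7/2}\lesssim1\ \text{ for (CM), (A$_+$)};\qquad
\Theta_{7/2}^{4/9}\Theta_{18/5}^{5/9}\lesssim1\ \text{ for (A$_-$)};\qquad
\Theta_{18/5}^{5/7}\Theta_4^{2/7}\lesssim1\ \text{ for (B)}.
\]
Moreover $\Theta_{18/5}\lesssim1$ in cases (CM) and (A$_\pm$).
\end{prop}

The construction also shows that all parameters of the frame, and their inverses, are bounded by a power of $2+\max_L|L(\eta_0)|^{-1}$.

\begin{proof}
We begin with two remarks on cases (CM) and (A$_\pm$). First, $|\theta|\lesssim|P(\eta_0)||\partial_3Q(\eta_0)|$, so $|\theta|^2\lesssim Y$. Second, for each $L\in\mc L$ the function $L(v(\eta))$ is a constant times a product of two forms from $\mc L$. Hence $v(\eta)-v_0\in C\|\eta-\eta_0\|_\theta\,\theta(v_0)$. So (F2) follows once $\theta(v_0)\subset C\kappa$ and $\|v_0\|_\theta\gtrsim1$.

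\medskip

\emph{Case (CM).} With $(j,k,l)$ a cyclic permutation of $(1,2,3)$, put
\[
z_j=\ell_j(\eta_0)^2,\quad r_j=|z_j|,\quad d_j=|z_k-z_l|,\quad\lambda=\min r_j,\quad\Lambda=\lambda(r_1r_2r_3)^{-1/2}.
\]
Then $\ell_j(v(\eta))$ equals $\Lambda\ell_k(\eta)\ell_l(\eta)$ times a constant independent of $j$. Define $b$ by $\tau_j(b)=z_j(z_k-z_l)/Z$, with $Z$ real or imaginary so that $b\in\R^2$. Put $H_j=|\tau_j(b)|$. Choose $b'$ with $\tau_3(b')=0$ and $|\tau_1(b')|=\min(H_1,H_2)$. Then
\begin{equation}\label{tau}
\max_j|\tau_j(s_1b+s_2b')|/H_j\sim|s_1|+|s_2| .
\end{equation}
Since $|\det M|\sim|\tau_1\tau_2\tau_3|$, (F5) holds. Since $\sum\tau_j(b)/z_j=0$, we have $M(b)v_0\cdot v_0=0$. The two largest $H_j$ are comparable, so
\[
|M(b')v_0\cdot v_0|\sim\Lambda^2|Z|H_3\min(H_1,H_2)\sim\Lambda^2|Z|\,\min_j H_j\,\max_j H_j .
\]
We choose $|Z|$ to make this comparable to $1$, which gives (F3).

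Call $j,k$ close if $|z_j-z_k|\le\frac1{10}\max(r_j,r_k)$. After permuting the indices, one of the following occurs.
\begin{itemize}
\item[I.] No pair is close, and $r_1\le r_2\le r_3$.
\item[II.] Only $1,2$ are close. We write $d_3=sr_1$.
\item[III.] At least two pairs are close, with $d_3=s'r_1$ and $d_1\sim d_2\sim sr_1$, where $s'\lesssim s\lesssim1$.
\end{itemize}
Our choice of $|Z|$ gives the values of $H_j$ below, up to constants. The table also records $|\theta|$, and defines numbers $\varepsilon_j$ and $a_j$ with $a_j^2\sim H_jr_j\varepsilon_j$.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c}
&(H_j)&(\varepsilon_j)&(a_j^2)&|\theta|^2/(r_1r_2r_3)\\\hline
\text{I}&\big(\frac1{r_1},\frac{r_2}{r_1^2},\frac{r_2}{r_1^2}\big)&(1,1,1)&\big(1,\frac{r_2^2}{r_1^2},\frac{r_2r_3}{r_1^2}\big)&1\\
\text{II}&\big(\frac{r_1}{s\lambda^2},\frac{r_1}{s\lambda^2},\frac1\lambda\big)&(s,s,1)&\big(\frac{r_1^2}{\lambda^2},\frac{r_1^2}{\lambda^2},\frac{r_3}\lambda\big)&s^2\\
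\text{III}&\big(\frac1{s'r_1},\frac1{s'r_1},\frac1{sr_1}\big)&(s',s',s)&(1,1,1)&s^2s'^2
\end{array}
\]

Group together indices that are close, and also the two indices of a conjugate pair $\ell_j=\bar\ell_k$. For a group $J$, let $V_J$ be the common kernel of the $\ell_k$ with $k\notin J$. Let $a_J$ be the common value of $a_j$, $j\in J$, and put $\kappa_J=a_J^{-1}(\theta\cap V_J)$. If $j,k$ are not close, then $|(\ell_j\pm\ell_k)(\eta_0)|^2\sim\max(r_j,r_k)$. Hence $\bar\theta$ is comparable to $\theta$.

On $\theta$ we have $|\ell_j^2|\le r_j$ and $|\ell_k^2-\ell_l^2|\le d_j$. This gives (F1) directly in situation I. In II and III we use, respectively,
\[
\tau_1\ell_1^2+\tau_2\ell_2^2=\tau_1(\ell_1^2-\ell_2^2)-\tau_3\ell_2^2,\qquad
\sum\tau_j\ell_j^2=\tau_1(\ell_1^2-\ell_2^2)+\tau_3(\ell_3^2-\ell_2^2).
\]
If $L\in\mc L$ involves only the group of $j$, then $|L(v_0)|\sim(\lambda/r_j)|L(\eta_0)|$. Since $a_j\lesssim r_j/\lambda$, we get (F2).

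For (F4), take the complex vector $\xi$ with $\ell_j(\xi)=\varepsilon_j\ell_j(\eta_0)/a_j$ and $\ell_k(\xi)=\ell_l(\xi)=0$. Its real and imaginary parts lie in $C\kappa$, and $|M(t)\eta\cdot\xi|\sim a_j|\tau_j(t)|/H_j$. Now use \eqref{tau}.

Finally, $D\sim|\theta|^{-2}\prod r_j\varepsilon_j$, which is $1$, $1$, $1/s$ in the three situations. As $H\le\max H_j$, we find $\Xi\lesssim r_2$, $sr_1$, $s'r_1$ respectively. Thus $\Xi\lesssim1$.

\medskip

In the remaining cases we write $\eta_0=(\eta_1,\eta_2,\eta_3)$.

\emph{Cases (A$_\pm$).} Here $\nabla P\times\nabla Q=2(\pm\xi_1\xi_3,\mp\xi_2\xi_3,-\xi_1^2)$ and $|\det M(t)|\sim t_1^2|t_2|$. Put
\[
r_j=\eta_j^2,\qquad\lambda=\min(r_1,r_3),\qquad s=\frac{|Q(\eta_0)|}{\max(r_1,r_3)},\qquad\Lambda=\frac{\lambda}{r_1r_3^{1/2}}.
\]
Take $b=(1/P(v_0),-1/Q(v_0))$ and $b'=(b_1,0)$. Then (F3) and (F5) hold, and
\[
|b_1|\sim\frac{r_1^2}{\lambda^2|\eta_1\eta_2|},\qquad H=|b_2|\sim\frac1{s\lambda}.
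\]
The coordinates of $v_0$ have sizes $\lambda|\eta_1|/r_1$, $\lambda|\eta_2|/r_1$ and $\lambda|\eta_3|/r_3$.

Suppose $s\ge1/10$, which always holds in case (A$_+$). Use the splitting $\R^2\oplus\R$, with $a_J$ equal to $r_1/\lambda$ and $(r_3/\lambda)^{1/2}$ respectively, and $\kappa_J=a_J^{-1}(\theta\cap V_J)$. The sizes above give (F1) and (F2). Testing with multiples of $e_2$ and $e_3$ gives (F4). We find $D\sim1$ and $\Xi\sim\lambda r_2/r_1\lesssim1$.

Suppose $s<1/10$. Use one block, with $a_J=1$ and $\kappa=\theta$. Then $r_1\sim r_3$, $|\theta|\sim sr_1|\eta_2|$, and $\theta(v_0)$ is comparable to $\theta$. Again (F1) and (F2) follow, and (F4) is tested with $\eta_2e_2$ and $s\eta_3e_3$. Now $D\sim1/s$, $\Xi\sim r_2/s$ and $|\theta|^2/Y\lesssim s^2$. So $\Theta_{7/2}\lesssim s^{-1/4}$ and $\Theta_{18/5}\lesssim s^{1/5}$, as required.

\medskip

\emph{Case (B).} Here $\nabla P\times\nabla Q=(\xi_1^2,-\xi_1\xi_2,2\xi_2^2-\xi_1\xi_3)$ and $|\det M(t)|\sim|t_2|^3$. Put
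\[
\gamma=\eta_2^2/|\eta_1|,\quad N=\max(1,\gamma),\quad\Lambda=(N|\eta_1|)^{-1},\quad H_1=N^2/|\eta_1\eta_2|,\quad H=N/|\eta_1| .
\]
Use one block with $a_J=N$, and let $\kappa$ be the box with half-sides $|\eta_1|/N$, $|\eta_2|/N$, $1$. On $\kappa$ we have $|P|\lesssim1/H_1$ and $|Q|\lesssim1/H$, and $|P(v_0)|=1/H_1$. Take $b=H(-Q(v_0)/P(v_0),1)$ and $b'=(H_1,0)$.

Conditions (F1), (F2), (F3) and (F5) follow from these formulas. For $\|v_0\|_\theta\gtrsim1$, use the first coordinate if $N\le10$ and the third otherwise. Testing (F4) with $e_3$ and $\eta_2e_2/N$ gives the lower bounds $cN|t_2|/H$ and $cN|t_1|/H_1-CN|t_2|/H$, which suffice. Finally,
\[
D\sim N^{3/2}/\gamma,\qquad\Xi\sim N^2/\gamma,\qquad\Theta_{18/5}^5\sim N^2/|\eta_2|,\qquad\Theta_4\sim|\eta_2|/N .
\]
Hence $\Theta_{18/5}^{5/7}\Theta_4^{2/7}\sim|\eta_2|^{1/7}\lesssim1$.
\end{proof}

\section{Examples: Proof of Theorem \ref{thm:sharp}}\label{sec:ex}

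Let $\Box=[0,\delta]\times[0,1]\times[0,\delta]$. Then $|E1_\Box|\gtrsim\delta^2$ when $|x_1|,|x_3|,|t_1|\le c\delta^{-1}$, $|x_2|\le c$ and $|t_2|\le c\delta^{-2}$. So $\|E1_\Box\|_q^q\gtrsim\delta^{2q-5}$, and \eqref{main} forces $1/p+5/(2q)\le1$. This example is from \cite{DV}.

Translating $\Box$ does not change $\|E1_\Box\|_q$. As in \cite[Section 3]{GO}, add $\delta^{-2}$ disjoint translates with random signs. Khintchine's inequality and \eqref{main} give $\delta^{-2}\delta^{2q-5}\lesssim1$, so $q\ge7/2$. This proves the theorem. In case (B), the same argument with boxes of size $\delta^2\times\delta\times1$ gives $q\ge11/3$.

\section{Proof of Theorem \ref{thm:main}: Reduction to a bilinear estimate}\label{sec:red}

Fix $\epsilon>0$. Let $R_*$ be large, and let $K\sim R_*^\epsilon$ be a power of $4$.

\begin{prop}\label{prop:bil}
Let $\xi_0,\xi_0+\eta_0\in[-1,1]^3$ with $|L(\eta_0)|\gtrsim R_*^{-100}$ for all $L\in\mc L$, and take the frame of Proposition \ref{prop:frames}. Let $f_1,f_2$ be bounded by $1$ and supported in $\xi_0+K^{-2}\theta$ and $\xi_0+\eta_0+K^{-2}\theta$ respectively. Put $\mu=\|f_1\|_2^2+\|f_2\|_2^2$. Then
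\[
\int_{\R^3\times[-R_*,R_*]^2}|Ef_1Ef_2|^{q/2}\lesssim K^C\Theta_q\,\mu
\]
for $q=4$ and $q=18/5$. Except in case (B), this also holds for $q=7/2$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:bil}]
By H\"older's inequality and Proposition \ref{prop:frames},
\begin{equation}\label{bilq0}
\int_{\R^3\times[-R_*,R_*]^2}|Ef_1Ef_2|^{q_0/2}\lesssim K^C\mu .
\end{equation}
Let $|f|\le1$, and write $(Ef)^2$ as an integral over pairs $(\xi,\xi+\eta)$. Insert a smooth dyadic partition of unity in $|L(\eta)|$ for each $L\in\mc L$. The part where some $|L(\eta)|\lesssim R_*^{-100}$ is pointwise $O(R_*^{-100}\|f\|_2^2)$, by Schur's test. The rest is a sum of $O((\log R_*)^9)$ terms. Each has a cutoff $\varphi(\eta)$ that is the Fourier transform of a measure of mass $O(1)$, and the bodies $\theta(\eta)$ with $\eta\in\supp\varphi$ are comparable to a single $\theta$.

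Fix $\varphi$, and tile $\R^3$ by translates $U$ of a parallelepiped comparable to $cK^{-2}\theta$. Each $U$ interacts with $O(K^6)$ tiles $U'$. By Fourier expansion of $\varphi$, our term is an average of sums $\sum_{U,U'}E(f'1_U)E(f''1_{U'})$ over interacting pairs, where $f'$ and $f''$ are modulations of $f$.

For fixed $t$, the summands have Fourier supports in the parallelepipeds $U+U'$, whose doubles overlap $O(K^C)$ times. For $1\le r\le2$, interpolation between $r=1$ and $r=2$ bounds the $L^r$ norm of the sum by $K^C$ times the $\ell^r$ sum of the $L^r$ norms; see \cite[Lemma 6.1]{TVV}. Taking $r=q_0/2$ and using \eqref{bilq0}, we get
\[
\int_{B_{R_*}}|Ef|^{q_0}\lesssim R_*^{C\epsilon}\|f\|_2^2 .
\]
Splitting a general $f$ into dyadic level sets gives $\|Ef\|_{L^{q_0}(B_{R_*})}\lesssim R_*^{C\epsilon}\|f\|_{q_0}$.

The epsilon removal lemma \cite[Theorem 4.1]{GO} says that such local estimates, valid for every $\epsilon>0$, imply the global $L^{q_0}\to L^q$ estimate for $q>q_0$, provided the extension of a smooth function decays at a polynomial rate. That decay follows from van der Corput's lemma, because $M(t)\ne0$ for $t\neq0$. Interpolation with the $L^1\to L^\infty$ bound finishes the proof.
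\end{proof}

Using $q=18/5$ in \eqref{bilq0} gives the claim of Remark \ref{rem:input}, since Temur's theorem will be needed only for $q=7/2$.

For the rest of the paper we work in the setting of Proposition \ref{prop:bil}, and put
\[
U_1=\xi_0+2K^{-2}\theta,\qquad U_2=\xi_0+\eta_0+2K^{-2}\theta .
\]

\section{Estimates on slices}\label{sec:slice}

Let $\mc Eg(x,t)=\int g(\xi)e(x\cdot\xi+t\xi_1\xi_2)\,d\xi$ for $(x,t)\in\R^2\times\R$. We use two results on this operator.

\begin{thm}[Temur {\cite[Theorem 1]{Te}}]\label{temur}
If $q>3$ and $g$ is supported in a fixed square, then $\|\mc Eg\|_{L^q(\R^3)}\lesssim\|g\|_q$.
\end{thm}

\begin{thm}[Lee \cite{Le}, Vargas \cite{Va}]\label{LV}
If $r>5/3$ and $g_1,g_2$ are supported in small fixed squares about $(0,0)$ and $(1,1)$, then $\|\mc Eg_1\,\mc Eg_2\|_{L^r(\R^3)}\lesssim\|g_1\|_2\|g_2\|_2$.
\end{thm}

By interpolation with Plancherel's theorem, both hold at the endpoints $q=3$ and $r=5/3$ with a loss of $R_*^{\epsilon'}$, for any $\epsilon'>0$, if $t$ is restricted to an interval of length $R_*^C$.

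\begin{lem}\label{lem:slice}
Let $I_1,I_2$ be intervals of length at most $R_*^C$, and let $h_i$ be supported in $U_i$. Then
\[
\int_{\R^3\times I_1\times I_2}|Eh_1Eh_2|^{5/3}\lesssim K(|I_2|/Y)^{1/3}\big(\|h_1\|_2\|h_2\|_2\big)^{5/3}.
\]
Except in case (B), we also have
\[
\int_{\R^3\times I_1\times I_2}|Eh_i|^3\lesssim K|I_2|^{1/2}\|h_i\|_3^3 .
\]
\end{lem}

\begin{proof}
For fixed $(x_3,t_2)$, the function $Eh_i$ is the extension, from the hyperbolic paraboloid defined by $P$, of
\[
g_i(\xi_1,\xi_2)=\int h_i(\xi)e(x_3\xi_3+t_2Q(\xi))\,d\xi_3 .
\]
Put $G(x_3,t_2)=\|g_1\|_2\|g_2\|_2$. Rescale the two linear factors of $P$ by their values at $\eta_0$. Theorem \ref{LV} then bounds the integral of $|Eh_1Eh_2|^{5/3}$ in $(x_1,x_2,t_1)$ by $K|P(\eta_0)|^{-1/3}G^{5/3}$.

By Plancherel's theorem, $\int_{\R\times I_2}G\le|I_2|\|h_1\|_2\|h_2\|_2$. For $\xi\in U_1$ and $\xi'\in U_2$ with the first two coordinates fixed, the map $(\xi_3,\xi_3')\mapsto(\xi_3+\xi_3',Q(\xi)+Q(\xi'))$ is injective, with Jacobian comparable to $|\partial_3Q(\eta_0)|$. So $\int G^2\lesssim|\partial_3Q(\eta_0)|^{-1}\|h_1\|_2^2\|h_2\|_2^2$. The first estimate follows from $\int G^{5/3}\le(\int G)^{1/3}(\int G^2)^{2/3}$.

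Theorem \ref{temur} bounds the integral of $|Eh_i|^3$ in $(x_1,x_2,t_1)$ by $K^{1/2}\|g_i\|_3^3$. Outside case (B), $Q$ is $\pm\xi_3^2$ plus a form in $(\xi_1,\xi_2)$. So for fixed $(\xi_1,\xi_2)$, the function $|g_i|$ of $(x_3,t_2)$ is the modulus of an extension from the parabola. Interpolating the $L^q\to L^q$ estimate for the parabola, $q>4$ (see \cite{Zy}), with Plancherel's theorem gives
\[
\int_{\R\times I_2}|g_i|^3\,dx_3dt_2\lesssim K^{1/2}|I_2|^{1/2}\int|h_i|^3d\xi_3 .
\]
Integrate in $(\xi_1,\xi_2)$.
\end{proof}

\section{Wave packet estimates}\label{sec:wp}

\subsection{Normalization}
Translate $\xi_0$ to the origin. Change variables so that the $V_J$ are coordinate subspaces, $\kappa$ is comparable to the unit ball, and $(b,b')$ is the standard basis. We may replace $\bar\theta$ by a box with sides $a_1,a_2,a_3\ge1$ that are constant on each block. Now $M(t)$ is block diagonal and $\|M(t)\|\lesssim|t|$.

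Let $\alpha$ and $\beta$ be the Jacobians of the changes in $\xi$ and $t$. The integral in Proposition \ref{prop:bil} is divided by $\alpha^{q-1}\beta$, the numbers $\mu$ and $|\theta|$ by $\alpha$, and $\Lambda$ by $\alpha\beta$, while $D$ is unchanged. We keep the same letters for the new quantities. For a square $W$ of side $R\le R_*^C$, Lemma \ref{lem:slice} becomes
\begin{align}
\int_{\R^3\times W}|Eh_i|^3&\lesssim K\Gamma_1R^{1/2}\|h_i\|_3^3,&\Gamma_1&=H^{1/2}/(\alpha\beta),\label{L3}\\
\int_{\R^3\times W}|Eh_1Eh_2|^{5/3}&\lesssim K\Gamma_2R^{1/3}\big(\|h_1\|_2\|h_2\|_2\big)^{5/3},&\Gamma_2&=(H/Y)^{1/3}/(\alpha^{2/3}\beta).\label{L103}
\end{align}
The constants we have to obtain are now
\begin{equation}\label{targets}
\Theta_{7/2}=(\Gamma_1\Lambda D|\theta|)^{1/2},\qquad\Theta_{18/5}=\Gamma_2^{3/5}(\Lambda D)^{2/5}|\theta|^{4/5},\qquad\Theta_4=\Lambda|\theta| .
\end{equation}

Put $R_k=K^k$ and $k_0=10$. The relevant times lie in a square of side $R_{k_1}$, where $k_0\le k_1=O(1/\epsilon)$. Divide it repeatedly into $K^2$ equal \emph{children}. The resulting squares of side $R_k$, $k_0\le k\le k_1$, are the \emph{windows} of level $k$. We write $W_k(t)$ for the one containing $t$. Since $k_1=O(1/\epsilon)$, losing a constant at each level is harmless. All parameters are bounded by powers of $R_*$, so we omit the rapidly decaying tails of wave packets and weights, which contribute $O_N(K^{-N})$.

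Fix a real smooth $\psi$ supported in $[-1,1]^3$ with $\sum_{n\in\Z^3}\psi(\cdot-n)^2=1$. Let $W$ be a window with side $R$ and centre $t_W$. For $T=(\zeta,y)\in R^{-1/2}\Z^3\times\frac12R^{1/2}\Z^3$, put $\psi_\zeta(\xi)=\psi(R^{1/2}(\xi-\zeta))$ and
\[
\phi_T(\xi)=(R/4)^{3/4}\psi_\zeta(\xi)\,e\big(-y\cdot\xi-\tfrac12M(t_W)\xi\cdot\xi\big),\qquad x_T(t)=y-M(t-t_W)\zeta .
\]
By Fourier series, $\psi_\zeta^2h=\sum_y\langle h,\phi_T\rangle\phi_T$ and $\sum_y|\langle h,\phi_T\rangle|^2=\|\psi_\zeta h\|_2^2$. Also $\|\sum c_T\phi_T\|_2^2\le\sum|c_T|^2$ for any coefficients. If $\chi$ is bounded and smooth at scale $R^{-1/2}$, then
\begin{equation}\label{decay}
|E(\chi\phi_T)(x,t)|\lesssim_NR^{-3/4}\big(1+R^{-1/2}|x-x_T(t)|\big)^{-N},\qquad t\in3W.
\end{equation}
Passing to a partial sum of packets enlarges a support by $O(R^{-1/2})$. By (F1), all functions and packets derived from $f_i$ therefore stay in $U_i$. The lemmas below are symmetric in $U_1$ and $U_2$.

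An \emph{admissible multiplier} of depth $k$ on a window of level $l$ is a function
\[
\chi_t(\xi)=\prod_{j=k}^{l}\ \sum_{\zeta\in\mc Z(W_j(t))}\psi_\zeta(\xi)^2,
\]
where each window $W_j$ of level $j$ carries an arbitrary set $\mc Z(W_j)\subset R_j^{-1/2}\Z^3$. We write $E_\chi h(x,t)=E(\chi_th)(x,t)$. Finally, define the local mass
\[
m_\rho(g;W)=\sup_{x_0\in\R^3,\,t\in W}\int_{x_0+\rho\bar\theta}|Eg(x,t)|^2dx\le\|g\|_2^2 .
\]
By \eqref{decay} and Bessel's inequality at time $t_W$,
\begin{equation}\label{bessel}
\sum_{T:\,y\in x_0+CR\bar\theta}|\langle g,\phi_T\rangle|^2\lesssim m_R(g;W).
\end{equation}

\subsection{Estimates in $L^4$}
Call a line \emph{resonant} if it is parallel to $v(\eta)$ for some $\eta\in U_2-U_1$. By (F2), such a line meets $C\theta$ in a segment of length $O(1)$. For a square $I$ of side $r\ge1$, put $w_I(t)=(1+\dist(t,I)/r)^{-N}$, with $N$ large in terms of $\epsilon$.

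\begin{lem}\label{lem:L4}
Let $h$ and $h_\nu$ be supported in $U_1$, and $g$ in $U_2$.
\begin{itemize}
\item[(a)] If $\supp h$ meets every resonant line in a set of length at most $l$, then
$\int|Eh\,Eg|^2\lesssim\Lambda l\,\|h\|_2^2\|g\|_2^2$. One may always take $l\lesssim1$.
\item[(b)] Let $\omega_\nu>0$. Suppose that, for every resonant line, the sum of $\omega_\nu$ over those $\nu$ with $\supp h_\nu$ within $C/r$ of the line is at most $\Omega$. Then
\[
\int\Big|\sum_\nu Eh_\nu\,Eg\Big|^2w_I\lesssim\Omega\sum_\nu\omega_\nu^{-1}\int|Eh_\nu\,Eg|^2w_I .
\]
\end{itemize}
\end{lem}

\begin{proof}
We have
\[
Eg\,\overline{Eh}=\iint g(\xi+\eta)\overline{h(\xi)}\,e\big(x\cdot\eta+M(t)\eta\cdot(\xi+\eta/2)\big)\,d\xi\,d\eta .
\]
For fixed $\eta$, the frequency in $t$ is an affine function of $\xi$ whose fibres are resonant lines. Its Jacobian is $|v(\eta)|/\Lambda\sim1/\Lambda$. Plancherel's theorem and Cauchy--Schwarz on the fibres give (a).

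By (F4), the preimage of a disc of radius $1/r$ lies within $C/r$ of a fibre. Let $\varphi$ be a Schwartz function with $|\varphi|\ge1$ on the unit square and $\widehat\varphi$ supported in the unit disc. Cauchy--Schwarz on the Fourier side gives (b) with $|\varphi((t-t_0)/r)|^2$ in place of $w_I$. The weight $w_I$ is comparable to a positive combination of such functions.
\end{proof}

The next lemma separates two sets of times whose difference avoids the bad direction.

\begin{lem}\label{lem:T}
Let $W$ be a window of side $R$, and let $W',W''$ be unions of its children. Assume that, for some $\varsigma\ge1/(2K)$,
\[
|t'-t''|\ge R/K,\qquad|t_2'-t_2''|\ge\varsigma|t'-t''|\qquad(t'\in W',\ t''\in W'').
\]
Let $g$ be supported in $U_2$. Then the packets of $W$ in $U_1$ can be split into sets $\T'$ and $\T''$ so that every $h=\sum_{T\in\T'}c_T\phi_T$ satisfies
\[
\int_{\R^3\times W'}|E_\chi h\,Eg|^2\lesssim K^C\Lambda R^{-1/2}m_R(g;W)\sum|c_T|^2,
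\]
and likewise for $\T''$ and $W''$. This holds for $\chi=1$, and if $\varsigma\ge c$ it holds for all admissible $\chi$.
\end{lem}

\begin{proof}
Write $g=\sum c_{T^*}\phi_{T^*}$ with $c_{T^*}=\langle g,\phi_{T^*}\rangle$. Cut $W$ into squares $I$ with side $R^{1/2}$ and centre $t_I$. A \emph{bundle} over $I$ consists of the packets $T$ in $U_1$ for which $\zeta$ lies in a given unit lattice cube and $x_T(t_I)$ lies in a given lattice cube of side $R^{1/2}$. Let $\mc B(I,T)$ be the bundle containing $T$.

Say that $T^*$ \emph{meets} $\mc B$ if $|x_{T^*}(t)-x_T(t)|\le2KR^{1/2}$ for some $T\in\mc B$ and some $t$ with $|t-t_I|\le2KR^{1/2}$. This distance is then $O(KR^{1/2})$ for every $T\in\mc B$. Let $g_{\mc B}$ and $\gamma(\mc B)$ be the sums of $c_{T^*}\phi_{T^*}$ and of $|c_{T^*}|^2$ over the $T^*$ meeting $\mc B$. Put
\[
\omega'(T)=\sum_{I\subset W'}\gamma(\mc B(I,T)),\qquad\omega''(T)=\sum_{I\subset W''}\gamma(\mc B(I,T)).
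\]
Let $\T'=\{\omega'\le\omega''\}$, and let $\T''$ be its complement. By symmetry, it suffices to prove for each $I\subset W'$ that
\begin{equation}\label{onI}
\int_{\R^3\times I}|E_\chi h\,Eg|^2\lesssim K^C\Lambda R^{-1/2}m_R(g;W)\sum_{T\in\T'}|c_T|^2\frac{\gamma(\mc B(I,T))}{\omega''(T)},
\end{equation}
with $0/0=0$, and then to sum over $I$.

\emph{Step 1: reduction to one bundle.} Let $k$ be the depth of $\chi$. Let $J$ run over the windows of level $k$ in $I$. If $\chi=1$ or $R_k\ge R^{1/2}$, take $J=I$. On $J$, the multiplier is a fixed function $\chi_J$. Split $h$ according to the unit cube containing $\zeta$, and apply Lemma \ref{lem:L4}(b) with $\omega_\nu=1$. For a fixed unit cube, the waves of the different bundles overlap $O(K^3)$ times, by \eqref{decay}. Hence
\[
\int_{\R^3\times J}|E_\chi h\,Eg|^2\lesssim K^3\sum_{\mc B}\int|E(\chi_Jh_{\mc B})\,Eg_{\mc B}|^2w_J,
\]
where $h_{\mc B}$ is the part of $h$ in $\mc B$. Fix $\mc B$ with $\gamma(\mc B)>0$. Then $\omega''>0$ on $\mc B\cap\T'$.

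\emph{Step 2: removing the multiplier.} Form a tree whose vertices are the sequences $\nu=(\zeta_k,\dots,\zeta_j)$ with $\zeta_i\in R_i^{-1/2}\Z^3$ and $R_j<R^{1/2}$. The root is the empty sequence. Put $\Psi_\nu=\prod\psi_{\zeta_i}^2$. To each maximal $\nu$ attach as leaves the $T\in\mc B\cap\T'$ with $\Psi_\nu\phi_T\not\equiv0$, and delete vertices that lead to no leaf. If $J=I$, there are only the root and its leaves.

Say that $(\zeta_k,\dots,\zeta_j)$ is near a line if $\zeta_j$ is within $CR_j^{-1/2}$ of it. Say that a leaf is near a line if its $\zeta$ is within $CR^{-1/2}$ of it. For a function $\omega\ge0$ on packets, put $\Omega_T[\omega]=\omega(T)$ at the leaves, and recursively
\[
\Omega_\nu[\omega]=\sup_{\text{resonant lines}}\ \sum_{\text{children $\nu'$ of $\nu$ near the line}}\Omega_{\nu'}[\omega].
\]
These quantities are monotone and sublinear in $\omega$. Write $\Omega_\nu=\Omega_\nu[\omega'']$.

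Let $\chi^{(j)}$ be the product of the factors of $\chi$ of levels at least $j$. It is a fixed function on each window $W_j$. For $\nu=(\zeta_k,\dots,\zeta_{j-1})$, Lemma \ref{lem:L4}(b) gives
\[
\frac1{\Omega_\nu}\int|E(\Psi_\nu\chi^{(j)}h_{\mc B})Eg_{\mc B}|^2w_{W_j}\lesssim\sum_{\nu'}\frac1{\Omega_{\nu'}}\int|E(\Psi_{\nu'}\chi^{(j+1)}h_{\mc B})Eg_{\mc B}|^2w_{W_j}.
\]
Here we have enlarged the sum to all children $\nu'$, so $\mc Z(W_j)$ no longer appears. We may therefore add the weights over the $W_j$ in a window of the next level, or in $I$ at the last level, and repeat. At the end, apply Lemma \ref{lem:L4}(b) on $I$ to the leaves, and then Lemma \ref{lem:L4}(a) with $l\sim R^{-1/2}$. Each $T$ occurs in $O(1)$ leaves, so
\[
\sum_J\int|E(\chi_Jh_{\mc B})Eg_{\mc B}|^2w_J\lesssim\Lambda R^{-1/2}\,\Omega_{\rm root}\sum_{T\in\mc B\cap\T'}|c_T|^2\frac{\gamma(\mc B)}{\omega''(T)} .
\]

\emph{Step 3: transversality.} It remains to show that $\Omega_{\rm root}\lesssim K^Cm_R(g;W)$. Let $\mc A(T^*)$ be the set of $T\in\mc B$ such that $T^*$ meets $\mc B(I'',T)$ for some $I''\subset W''$. By (F4), there are $O(K^2)$ such $I''$ for given $T$ and $T^*$. Hence $\omega''\lesssim K^2\sum|c_{T^*}|^21_{\mc A(T^*)}$ on $\mc B$. The $T^*=(\zeta^*,y^*)$ with $\mc A(T^*)\ne\emptyset$ have $y^*$ in a single translate of $CR\bar\theta$. By \eqref{bessel}, it suffices to prove
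\begin{equation}\label{count}
\Omega_{\rm root}[1_{\mc A(T^*)}]\lesssim K^C .
\end{equation}

Let $T,\tilde T\in\mc A(T^*)$, with meeting times $t_I+s$ and $t_I+\tilde s$. Put $\eta=\zeta^*-\zeta$. Since $x_T(t_I)-x_{\tilde T}(t_I)=O(R^{1/2})$,
\[
M(s)\eta=M(\tilde s)(\eta+\zeta-\tilde\zeta)+O(KR^{1/2}).
\]
The vector $v(\eta)$ is orthogonal to every $M(t)\eta$. Therefore
\[
|M(\tilde s)(\zeta-\tilde\zeta)\cdot v(\eta)|\lesssim KR^{1/2}.
\]
On the other hand, for $\eta'\in U_2-U_1$, conditions (F2) and (F3) give
\[
|M(\tilde s)v(\eta')\cdot v(\eta)|\ge c|\tilde s_2|-CK^{-2}|\tilde s|\gtrsim\varsigma|\tilde s|,
\]
and $|\tilde s|\gtrsim R/K$. So if $\zeta$ and $\tilde\zeta$ are within $\delta$ of one resonant line, then
\[
|\zeta-\tilde\zeta|\lesssim\varsigma^{-1}(\delta+K^2R^{-1/2}).
\]
With $\delta\sim R^{-1/2}$, this shows that $O(K^C)$ leaves of a given vertex belong to $\mc A(T^*)$ and are near a given line. If there are intermediate levels, then $\varsigma\ge c$, and we take $\delta\sim R_j^{-1/2}\ge R^{-1/4}\ge K^2R^{-1/2}$. It follows that only $O(1)$ children near a given line lead to a leaf in $\mc A(T^*)$. This proves \eqref{count}, and hence \eqref{onI}.
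\end{proof}

We now iterate Lemma \ref{lem:T} across the bad direction, and sum trivially along it.

\begin{lem}\label{lem:A}
Let $W$ be a window of side $R$, and let $h,g$ be supported in $U_1,U_2$. Then
\[
\int_{\R^3\times W}|Eh\,Eg|^2\lesssim K^C\Lambda\|h\|_2^2\max_\rho\,R\rho^{-3/2}m_\rho(g;W),
\]
where $\rho$ runs over the scales $R_k$ with $R_{k_0}\le R_k\le R$.
\end{lem}

\begin{proof}
Fix $g$. Let $\mc N(\rho)$ be the best constant in $\int_{\R^3\times V}|Eh\,Eg|^2\le\mc N(\rho)\|h\|_2^2$ for windows $V\subset W$ of side $\rho$.

If $\rho=R_{k_0}$, tile $\R^3$ by translates $B$ of $\rho\bar\theta$. On $B\times V$, only packets with $y\in CB$ contribute. Lemma \ref{lem:L4}(a) and \eqref{bessel} give $\mc N(\rho)\lesssim\Lambda m_\rho(g;W)$.

If $\rho>R_{k_0}$, the children of $V$ form $K$ rows parallel to the $t_1$-axis. Expand $h$ in the packets of $V$, and apply Lemma \ref{lem:T} with $\varsigma=1/(2K)$ to each pair of non-adjacent rows. For a row $S$, let $h_S$ be the sum of the packets never assigned to $S$. Each packet occurs in at most two of the $h_S$, so $\sum_S\|h_S\|_2^2\le2\|h\|_2^2$. On $S$, we estimate $h-h_S$ by Lemma \ref{lem:T}, and we estimate $h_S$ separately on the $K$ children in $S$. Thus
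\[
\mc N(\rho)\lesssim K\mc N(\rho/K)+K^C\Lambda\rho^{-1/2}m_\rho(g;W).
\]
The lemma follows by iteration.
\end{proof}

\subsection{A bush argument}
We turn to pairs of times whose difference is close to the bad direction. By (F5), there is a constant $c_0>0$ such that
\begin{equation}\label{det}
|\det M(t)|\gtrsim|t|^3/\mathfrak d\quad\text{when }|t_2|\le c_0|t|,\qquad\text{where }\mathfrak d\,|\bar\theta|^{1/2}=D|\theta|^{1/2}.
\end{equation}

\begin{lem}\label{lem:B}
Let $W',W''$ be children of a window $W$ of side $R$, with
\[
|t'-t''|\ge R/K,\qquad|t_2'-t_2''|\le c_0|t'-t''|\qquad(t'\in W',\ t''\in W'').
\]
Let $\mathbf c=(c_T)$ satisfy $\sum_y|c_{(\zeta,y)}|^2\le A^2R^{-3/2}$ for every $\zeta$, and let $1\le\rho\le R$. Then the packets of $W$ can be split into sets $\T'$ and $\T''$ with the following property. If $h$ is the sum of $c_T\phi_T$ over any subset of $\T'$, and $\chi$ is bounded and smooth at scale $R^{-1/2}$, then
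\[
m_\rho(\chi h;W')\lesssim K^Cm,\qquad m:=D|\theta|^{1/2}A\|\mathbf c\|_2(\rho/R)^{3/2}.
\]
The same holds for $\T''$ and $W''$.
\end{lem}

\begin{proof}
Call a coordinate $j$ \emph{narrow} if $\rho a_j<R^{1/2}$, and \emph{wide} otherwise. The matrices $M(t)$ do not mix the two kinds. Put $n_0=\prod_{j\text{ narrow}}R^{1/2}/(\rho a_j)$. Sort the packets into groups $G$ by fixing $\zeta_j$ and $y_j$ for wide $j$, and fixing the lattice interval of length $1/(\rho a_j)$ containing $\zeta_j$ for narrow $j$.

For a box $B=x_0+\rho\bar\theta$ at a time $t$, let $\T_B$ be the set of $T$ with $\dist(x_T(t),B)\le KR^{1/2}$. Then $\#(G\cap\T_B)\le n:=CK^3n_0$. Define
\[
N_B(\mathbf c)=\frac1n\sum_G\Big(\sum_{T\in G\cap\T_B}|c_T|\Big)^2 .
\]
We claim that
\begin{equation}\label{NB}
\int_B\Big|E\Big(\chi\sum c_T\phi_T\Big)(x,t)\Big|^2dx\lesssim K^CN_B(\mathbf c).
\end{equation}
Only packets in $\T_B$ matter. Multiply by a bump function adapted to $B$ with Fourier support in the dual box. Groups with different frequency data then have boundedly overlapping Fourier supports. Groups with the same frequency data overlap $O(K^3)$ times in the wide variables. By \eqref{decay}, a single packet times the bump has squared norm $O(1/n_0)$. The triangle inequality within each group gives \eqref{NB}.

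We may now assume $c_T\ge0$. We reduce the coefficients step by step. At step $i$, choose a box $B_i$, at a time $t_i\in W'$, for which the current coefficients have $N_{B_i}>m$. If there is none, stop. Let $n\beta_{i,G}$ be the sum of the current coefficients over $G\cap\T_{B_i}$. Subtract $\beta_{i,G}$ from each of them, replacing negative values by $0$. This lowers the squared $\ell^2(G)$ norm by at least $n\beta_{i,G}^2$, and $\sum_Gn\beta_{i,G}^2>m$. So there are at most $\|\mathbf c\|_2^2/m$ steps, and
\[
n\sum_i\beta_{i,G}^2\le\|\mathbf c\|_{\ell^2(G)}^2 .
\]
Let $\mathbf c'$ be the final coefficients and $\mathbf c''=\mathbf c-\mathbf c'$. Then $N_B(\mathbf c')\le m$ for all boxes at times in $W'$.

Let $B$ be a box at a time $t\in W''$, and put $\nu_{i,G}=\#(G\cap\T_B\cap\T_{B_i})$. By Cauchy--Schwarz,
\[
N_B(\mathbf c'')\le\frac1n\sum_G\Big(\sum_i\beta_{i,G}\nu_{i,G}\Big)^2\le\frac1{n^2}\sum_i\sum_G\nu_{i,G}^2\|\mathbf c\|_{\ell^2(G)}^2 .
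\]
If $T\in\T_B\cap\T_{B_i}$, then $M(t-t_i)\zeta$ lies in a fixed box with sides $CK\max(\rho a_j,R^{1/2})$. The same is true on the $R^{-1/2}$-neighbourhood of $\zeta$. By \eqref{det}, the set $\mc Z_i$ of such $\zeta$ satisfies
\[
\#\mc Z_i\lesssim K^C\mathfrak d\,R^{-3/2}n_0\rho^3|\bar\theta| .
\]
The same count for the narrow part of $M(t-t_i)$ shows that the narrow coordinates of these $\zeta$ take $O(K^C\mathfrak d)$ values. The set $G\cap\T_B$ contains $O(K^3)$ packets with a given $\zeta$. Hence $\nu_{i,G}\lesssim K^C\mathfrak d$.

The groups containing a given frequency involve $O(n_0)$ frequencies in total. By the hypothesis on $\mathbf c$,
\[
\sum_G\nu_{i,G}\|\mathbf c\|_{\ell^2(G)}^2\lesssim K^3\,\#\mc Z_i\cdot n_0A^2R^{-3/2}.
\]
Combining these bounds,
\[
N_B(\mathbf c'')\lesssim K^C\,\frac{\|\mathbf c\|_2^2}m\,\mathfrak d^2|\bar\theta|A^2(\rho/R)^3=K^Cm .
\]
Let $\T'=\{T:c_T'\ge c_T''\}$, and let $\T''$ be its complement. Then $c_T\le2c_T'$ on $\T'$ and $c_T\le2c_T''$ on $\T''$. Since $N_B$ is monotone, \eqref{NB} finishes the proof.
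\end{proof}

\section{Proof of Proposition \ref{prop:bil}}\label{sec:proof}

The case $q=4$ is Lemma \ref{lem:L4}(a). For the other two, let $X$ be the set of $(x,t)$, with $t$ in the top window, where $|Ef_1|\ge\sigma_1$ and $|Ef_2|\ge\sigma_2$. Put $\sigma=\sigma_1\sigma_2$. Since $\int|Ef_1Ef_2|\,dx\le\mu$ for every $t$, levels $\sigma_i\le R_*^{-C}$ give an acceptable contribution. This leaves $O((\log R_*)^2)$ dyadic pairs $(\sigma_1,\sigma_2)$, so it suffices to prove
\begin{equation}\label{goal}
|X|\lesssim K^C\Theta_q\,\mu\,\sigma^{-q/2}.
\end{equation}

\subsection{The decomposition}
Let $A_{i,k}>0$ be thresholds, to be chosen later. For $i=1,2$ we construct functions $f_{i,W}$, starting with $f_{i,W}=f_i$ on the top window.

Suppose $f_{1,W}$ and $f_{2,W}$ are given, with $W$ of level $k$. Call $\zeta\in R_k^{-1/2}\Z^3$ \emph{heavy} if $\|\psi_\zeta f_{i,W}\|_2^2>A_{i,k}^2R_k^{-3/2}$. Put
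\[
\chi_{i,W}=\sum_{\zeta\text{ heavy}}\psi_\zeta^2,\qquad h_{i,W}=(1-\chi_{i,W})f_{i,W}=\sum_{\zeta\text{ not heavy}}\ \sum_yc_T\phi_T,
\]
where $c_T=\langle f_{i,W},\phi_T\rangle$. Let $\mu_{i,W}$ be the sum of $|c_T|^2$ over these packets. Then
\begin{equation}\label{masses}
\|h_{i,W}\|_2^2\le\mu_{i,W}\le\|f_{i,W}\|_2^2,\qquad\mu_{i,W}\lesssim A_{i,k}^2|\theta|,\qquad|\supp\chi_{i,W}|\lesssim\|f_{i,W}\|_2^2/A_{i,k}^2 .
\end{equation}

If $k>k_0$, consider the pairs of children of $W$ at distance at least $CR_{k-1}$. For $C$ large, each pair satisfies the hypothesis of Lemma \ref{lem:T} with $\varsigma=c_0/2$, or that of Lemma \ref{lem:B}. In the first case, split the packets of $h_{i,W}$ by Lemma \ref{lem:T} with $g=h_{3-i,W}$. Otherwise, split them by Lemma \ref{lem:B}, once for each scale $\rho=R_j$ with $k_0\le j\le k$.

For a child $W'$, a packet is of the \emph{first kind} if some application of Lemma \ref{lem:T} assigns it to $W'$. It is of the \emph{second kind} if it is not of the first kind and, for every $\rho$, some application of Lemma \ref{lem:B} with that $\rho$ assigns it to $W'$. Write
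\[
h_{i,W}=e_{i,W'}+f_{i,W'},
\]
where $e_{i,W'}$ contains the packets of these two kinds.

Suppose a packet occurs in $f_{i,W'}$. Then there is a $\rho$ for which no application of Lemma \ref{lem:B} assigns it to $W'$. For a fixed packet and a fixed $\rho$, any two such children $W'$ are within $CR_{k-1}$ of each other. So each packet occurs in $O(k_1)$ of the $f_{i,W'}$. By iteration, for each level $j<k$,
\begin{equation}\label{packing}
\sum_{V\subset W\text{ of level }j}\|f_{i,V}\|_2^2\lesssim\mu_{i,W}.
\end{equation}
In particular, $\sum_W\|f_{i,W}\|_2^2\lesssim\mu$ at every level.

At a time $t$, we abbreviate $f_{i,W_k(t)}$ to $f_{i,k}$, and similarly for $h_{i,k}$, $e_{i,k}$ and $\chi_{i,k}$. Put $\delta=1/(4k_1^2)$.

\begin{lem}\label{lem:far}
Let $k_0\le k\le l<k_1$, and let $\chi$ be an admissible multiplier with factors of levels $k,\dots,l$. Then the set where
\[
|E_\chi e_{i,l}|\ge\delta\sigma_i\qquad\text{and}\qquad|Eh_{3-i,j}|\ge\sigma_{3-i}/2\ \text{ for all }j>k
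\]
has measure $\lesssim K^C\sigma^{-2}\Lambda D|\theta|\,\mu\,A_{1,l+1}A_{2,l+1}R_{l+1}^{-1/2}$.
\end{lem}

\begin{proof}
Let $i=1$. Fix $W$ of level $l+1$ and a child $W'$. Write $R=R_{l+1}$, $A_i=A_{i,l+1}$ and $\mu_i=\mu_{i,W}$. Split $e_{1,W'}=e'+e''$ according to the two kinds. By Lemma \ref{lem:T},
\[
\int_{\R^3\times W'}|E_\chi e'\,Eh_{2,l+1}|^2\lesssim K^C\Lambda R^{-1/2}\mu_1\mu_2 .
\]
On a window $V\subset W'$ of level $k$, the multiplier is a fixed function $\chi_V$. By Lemma \ref{lem:B}, for every scale $\rho\le R_k$,
\[
m_\rho(\chi_Ve'';V)\lesssim K^CD|\theta|^{1/2}A_1\mu_1^{1/2}(\rho/R)^{3/2}.
\]
Apply Lemma \ref{lem:A} on $V$ with $g=\chi_Ve''$ and $h=h_{2,k+1}$. Summing over $V$ by \eqref{packing}, and using $R_k\le R$, we get
\[
\int_{\R^3\times W'}|E_\chi e''\,Eh_{2,k+1}|^2\lesssim K^C\Lambda D|\theta|^{1/2}R^{-1/2}A_1\mu_1^{1/2}\mu_2 .
\]
By \eqref{masses}, both right-hand sides are $\lesssim K^C\Lambda D|\theta|R^{-1/2}A_1A_2(\mu_1+\mu_2)$. Sum over $W'$ and $W$, and use Chebyshev's inequality.
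\end{proof}

\subsection{The case $q=18/5$}
Each step of the construction multiplies the largest average of $|f_{i,W}|^2$ over cubes of side $R_k^{-1/2}$ by at most a constant. We can therefore take all $A_{i,k}$ equal to a large constant for which no $\zeta$ is ever heavy. Then $f_i-h_{i,k}=\sum_{l\ge k}e_{i,l}$.

Fix a level $n$. Consider a point of $X$ at which $|Eh_{i,k}|<\sigma_i/2$ for some $i$ and some $k\ge n$, and take the largest such $k$. Then $|Ee_{i,l}|\ge\delta\sigma_i$ for some $l\ge k$. So the point lies in one of the sets of Lemma \ref{lem:far}, with $\chi=1$ and $l\ge n$. At all other points of $X$ we have $|Eh_{1,n}Eh_{2,n}|\ge\sigma/4$. For these we apply \eqref{L103} on each window of level $n$, and use \eqref{masses} and \eqref{packing}. With $R=R_n$ we obtain
\[
|X|\lesssim K^C\mu\big(\sigma^{-2}\Lambda D|\theta|R^{-1/2}+\sigma^{-5/3}\Gamma_2|\theta|^{2/3}R^{1/3}\big).
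\]
After increasing $C$, this holds for every $R>0$. Indeed, for $R\le R_{k_0}$ it follows from Lemma \ref{lem:L4}(a), and for $R\ge R_{k_1}$ from \eqref{L103}. Choosing $R$ to make the two terms equal gives \eqref{goal}, by \eqref{targets}.

\subsection{The case $q=7/2$}
For a parameter $\lambda>0$, take
\[
A_{i,k}^2=R_k^{1/2}/(\lambda\sigma_i^3).
\]
Every set in Lemma \ref{lem:far} then has measure
\begin{equation}\label{farbound}
\lesssim K^C\mu\,\sigma^{-7/2}\Lambda D|\theta|/\lambda .
\end{equation}
By Lemma \ref{lem:L4}(a), \eqref{masses} and \eqref{packing}, the same bound holds for the set where $|Eh_{1,k_0}Eh_{2,k_0}|\ge\sigma/4$.

Suppress the index $i$ for a moment. From $h_k=(1-\chi_k)f_k$ and $f_k=h_{k+1}-e_k$ we get
\begin{gather*}
f-h_k=\sum_{n=k}^{k_1}\chi_nf_n+\sum_{l=k}^{k_1-1}e_l,\\
\chi_nf_n=s_n-\sum_{l=n}^{k_1-1}\Big(\chi_n\prod_{n<j\le l}(1-\chi_j)\Big)e_l,\qquad s_n:=\chi_n\prod_{j>n}(1-\chi_j)\,f .
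\end{gather*}
Thus $f_i-h_{i,k}$ is a sum of at most $2k_1^2$ terms. Each is either some $s_{i,n}$, or $\pm\chi e_{i,l}$ with $\chi$ an admissible multiplier of depth at least $k$. The multipliers that occur form a fixed list of $O(1)$ elements.

The function $s_{i,n}$ is the original $f_i$ times a cutoff. It is therefore bounded by $1$ and supported in $\supp\chi_{i,n}$, and it depends only on the window of level $n$. By \eqref{L3}, \eqref{masses} and \eqref{packing},
\begin{equation}\label{stopbound}
\big|\{|Es_{i,n}|\ge\delta\sigma_i\}\big|\lesssim K\sigma_i^{-3}\Gamma_1R_n^{1/2}\mu/A_{i,n}^2=K\mu\,\Gamma_1\lambda .
\end{equation}

Now take a point of $X$ with $|Eh_{1,k_0}Eh_{2,k_0}|<\sigma/4$. Let $k$ be the largest level at which $|Eh_{i,k}|<\sigma_i/2$ for some $i$. The extension of one of the terms of $f_i-h_{i,k}$ has modulus at least $\delta\sigma_i$ at this point. By the maximality of $k$, the point lies in a set estimated in \eqref{farbound} or \eqref{stopbound}. Hence
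\[
|X|\lesssim K^C\mu\big(\Gamma_1\lambda+\sigma^{-7/2}\Lambda D|\theta|/\lambda\big).
\]
Optimizing in $\lambda$ gives $|X|\lesssim K^C\mu(\Gamma_1\Lambda D|\theta|)^{1/2}\sigma^{-7/4}$, which is \eqref{goal}. This proves Proposition \ref{prop:bil}, and with it Theorem \ref{thm:main}. \qed

\begin{thebibliography}{GGO}

\bibitem[BLL]{BLL} J.-G. Bak, J. Lee and S. Lee, \emph{Bilinear restriction estimates for surfaces of codimension bigger than one}, Anal. PDE 10 (2017); arXiv:1710.07537.

\bibitem[Bo]{Bo} J. Bourgain, \emph{Besicovitch type maximal operators and applications to Fourier analysis}, Geom. Funct. Anal. 1 (1991).

\bibitem[CMP]{CMP} Z. Cao, C. Miao and Y. Pang, \emph{Sharp restriction estimates for some degenerate higher codimensional quadratic surfaces}, arXiv:2404.09020.

\bibitem[Ch]{Ch} M. Christ, \emph{Restriction of the Fourier transform to submanifolds of low codimension}, Ph.D. thesis, University of Chicago, 1982.

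\bibitem[DW]{DW} C. Demeter and S. Wu, \emph{Restriction and decoupling estimates for the hyperbolic paraboloid in $\R^3$}, arXiv:2505.09037.

\bibitem[DV]{DV} J. Duncan and A. Vargas, \emph{Sharp $L^4$ restriction estimates for surfaces of codimension two in $\R^5$}, arXiv:2607.16113.

\bibitem[GGO]{GGO} S. Gan, L. Guth and C. Oh, \emph{Restriction estimates for quadratic manifolds of arbitrary codimensions}, arXiv:2308.06427.

\bibitem[GO]{GO} S. Guo and C. Oh, \emph{Fourier restriction estimates for surfaces of co-dimension two in $\R^5$}, arXiv:2009.07244.

\bibitem[Gu]{Gu} L. Guth, \emph{A restriction estimate using polynomial partitioning}, J. Amer. Math. Soc. 29 (2016).

\bibitem[Le]{Le} S. Lee, \emph{Bilinear restriction estimates for surfaces with curvatures of different signs}, Trans. Amer. Math. Soc. 358 (2006).

\bibitem[Mo]{Mo} G. Mockenhaupt, \emph{Bounds in Lebesgue spaces of oscillatory integral operators}, Habilitation thesis, Siegen, 1996.

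\bibitem[Ob]{Ob} D. Oberlin, \emph{Convolution and restriction estimates for a 3-surface in $\R^5$}, J. Fourier Anal. Appl. 10 (2004).

\bibitem[OAI]{OAI} OpenAI, \emph{Elliptic capacity propagation and Fourier restriction to the sphere}, preprint, 2026, github.com/openai/math.

\bibitem[Ta1]{Ta1} T. Tao, \emph{Endpoint bilinear restriction theorems for the cone, and some sharp null form estimates}, Math. Z. 238 (2001).

\bibitem[Ta2]{Ta2} T. Tao, \emph{A sharp bilinear restriction estimate for paraboloids}, Geom. Funct. Anal. 13 (2003).

\bibitem[TVV]{TVV} T. Tao, A. Vargas and L. Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. 11 (1998).

\bibitem[Te]{Te} F. Temur, \emph{Fourier restriction for the hyperbolic paraboloid in three dimensions}, arXiv:2612.41542.

\bibitem[Va]{Va} A. Vargas, \emph{Restriction theorems for a surface with negative curvature}, Math. Z. 249 (2005).

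\bibitem[WW]{WW} H. Wang and S. Wu, \emph{Restriction estimates using decoupling theorems and two-ends Furstenberg inequalities}, arXiv:2411.08871.

\bibitem[Wo]{Wo} T. Wolff, \emph{A sharp bilinear cone restriction estimate}, Ann. of Math. 153 (2001).

\bibitem[Zy]{Zy} A. Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. 50 (1974).

\end{thebibliography}

\end{document}
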